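\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rmk}[Def]{Remark}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Ass}[Def]{Assumption}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CN}{\mathbb{C}^N}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fu}{\mathfrak{u}}
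\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\avg}{\frac1N\sum_{i=1}^N}

\title{Sharp and time uniform propagation of chaos\\ for nonlinear Ensemble Kalman--Bucy filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the convergence of the Ensemble Kalman--Bucy Filter (EnKBF) to its mean field limit when the signal solves a one-sided Lipschitz SPDE. Ertel obtained the rate $N^{-1/2}$ for bounded observation functions, initial laws with Gaussian tails and error moments of order less than two. We prove this rate for every Lipschitz observation function, every moment and every ensemble size, provided that the initial law has all exponential moments. For bounded observation functions, $q\geq2$ initial moments give the rate in $L^q$. We also obtain the rate uniformly in time, both for sufficiently dissipative SPDEs and for nonlinear, possibly unstable, finite dimensional signals that are fully observed with small noise. The appendix shows that in finite dimensions the exponential moment condition is necessary: every initial law that violates it admits an observation function and a time horizon for which no algebraic rate holds.
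\end{abstract}

\tableofcontents

\section{Introduction}

Data assimilation combines a dynamical model with noisy measurements in order to estimate the state of a system. In high dimensions this is commonly done with the Ensemble Kalman Filter \cite{Ev}, which runs $N$ copies of the model and corrects them with a gain computed from their empirical covariance. Much of the recent theory concerns the formal limit $N=\infty$, see \cite{CRS}. To transfer that theory to the algorithm one needs to know how fast the limit is approached, and for how long the approximation remains valid.

We work in the continuous time framework of Ertel \cite{E}. The signal is a variational solution of
\begin{align}\tag{S}\label{S}
\dd u_t=\cA(u_t)\dd t+\cB(u_t)\dd W_t
\end{align}
in a Hilbert space $\HH$, where $\cA$ is one-sided Lipschitz. Heat, porous medium and Allen--Cahn equations are typical examples. The $\R^{d_y}$-valued data are
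\begin{align}\tag{O}\label{O}
\dd Y_t=H(u_t)\dd t+\Gamma_t\dd V_t,\qquad Y_0=0 .
\end{align}
Let $R_t=\Gamma_t\Gamma_t'$. For an ensemble $\fu=(u^1,\dots,u^N)$ let $\E^N_H[\fu]$ be the empirical mean of the $H(u^i)$, and $\CN_H[\fu]$ their empirical covariance with the $u^i$. The EnKBF is the system
\begin{align}\label{EnKBF}
\dd u^i_t=\cA(u^i_t)\dd t+\cB(u^i_t)\dd W^i_t+\CN_H[\fu_t]R_t^{-1}\Big(\dd Y_t-\frac{H(u^i_t)+\E^N_H[\fu_t]}{2}\dd t\Big).
\end{align}
We compare it with copies of the mean field EnKBF that have the same initial values and noises,
\begin{align}\label{MF}
\dd \bar u^i_t=\cA(\bar u^i_t)\dd t+\cB(\bar u^i_t)\dd W^i_t+\Cov_Y[\bar u^i_t,H(\bar u^i_t)]R_t^{-1}\Big(\dd Y_t-\frac{H(\bar u^i_t)+\E_Y[H(\bar u^i_t)]}{2}\dd t\Big).
\end{align}
The subscript $Y$ indicates conditioning on the observations up to time $t$. The quantity to be estimated is
\[
X_t:=\avg\|u^i_t-\bar u^i_t\|_{\HH}^2 .
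\]

\begin{Rmk}
The error $X_t$ dominates the squared $2$-Wasserstein distance between the two empirical measures, and $\E X_t=\E\|u^1_t-\bar u^1_t\|_\HH^2$ by exchangeability. A bound $\E X_t^p\leq CN^{-p}$ is the Monte Carlo rate $N^{-1/2}$ in $L^{2p}$.
\end{Rmk}

In discrete time, Monte Carlo rates over finitely many steps go back to \cite{LMT}. They were recently extended to Lipschitz observation functions and sub-Gaussian data in \cite{JBHM}. In continuous time the linear Gaussian case is well understood, including time uniform bounds \cite{DT,BD}. Time uniform bounds are also known for the extended EnKBF \cite{DKT}, a different algorithm in which the drift is linearized around the mean. For the nonlinear EnKBF itself the question of time uniform convergence is raised and left open in both \cite{DT} and \cite{E}.

On finite horizons, mean field limits for nonlinear finite dimensional signals were proved in \cite{WRS,LS,ES}, and a logarithmic rate for bounded coefficients in \cite{CNNR}. The strongest result we know of is \cite[Theorem 24]{E}. It gives
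\begin{align}\label{rate}
\E\Big[\sup_{t\leq T}X_t^p\Big]\leq CN^{-p}
\end{align}
for bounded $H$, for $p<1$ and for large $N$, under a hypothesis that forces $u_0$ to have Gaussian tails. This excludes every nonzero linear observation function, and it does not reach the mean square error $p=1$. Our contributions are as follows.

\begin{itemize}
\item In sections \ref{sec:particle} and \ref{sec:mf} we control the gain of \eqref{EnKBF} and the innovation of \eqref{MF}. For the gain we use a negative term in the variance equation that is discarded in \cite{E}. For the innovation we compare the mean field filter directly with the signal.

\item In section \ref{sec:poc} we show that these two unbounded quantities enter the growth rate of $X$ only linearly. This leads to the main result, Theorem \ref{main}: inequality \eqref{rate} holds for all Lipschitz $H$, all $p>0$ and all $N$, if $\E e^{a\|u_0\|}<\infty$ for all $a$. For bounded $H$ and $p\geq1$, Theorem \ref{bounded} needs only $\E\|u_0\|^{2p}<\infty$.

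\item In subsection \ref{sec:unif} we prove $\sup_{t\geq0}\E X_t^p\leq CN^{-p}$ in two regimes. Theorem \ref{dissipative} treats SPDEs with nonlinear partial observations under an explicit dissipativity condition. Theorem \ref{unstable} treats arbitrary Lipschitz drifts on $\R^d$, with no stability assumption, when the state is fully observed with small noise.
\end{itemize}

In the appendix we show that, for initial laws on $\R^d$, the moment condition of Theorem \ref{main} cannot be weakened at all, and that the exponent in \eqref{rate} is optimal.

\section{Problem setting, assumptions and notations}\label{sec:setting}

Let $\VV\hookrightarrow\HH\hookrightarrow\VV'$ be a Gelfand triple as in \cite[Section 4.1]{PR}. We write $\|\cdot\|$ for the norm of $\HH$ and $\langle\cdot,\cdot\rangle$ for inner products and dual pairings. Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, the norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and a prime denotes the adjoint. On a space with filtration $(\mathfrak F_t)$ we are given $\cQ$-Wiener processes $W,W^1,W^2,\dots$ with $\mathrm{tr}\,\cQ<\infty$, a standard Brownian motion $V$, and identically distributed, square integrable, $\mathfrak F_0$-measurable initial values $u_0,u_0^1,u_0^2,\dots$. All of these are independent. The next two assumptions are always in force.

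\begin{Ass}[Signal]\label{ass:signal}
The map $\cA:\VV\to\VV'$ is hemicontinuous, $\cB$ takes values in the Hilbert--Schmidt operators into $\HH$, and there are $\lambda\in\R$ and $\beta>0$ such that for $v,w\in\VV$
\begin{align}\label{mono}
2\langle\cA(v)-\cA(w),v-w\rangle+|(\cB(v)-\cB(w))\sqrt\cQ|^2\leq\lambda\|v-w\|^2,\qquad |\cB(v)\sqrt\cQ|^2\leq\beta .
\end{align}
Moreover $2\langle\cA(v),v\rangle\leq-c\|v\|_\VV^\alpha+C(1+\|v\|^2)$ and $\|\cA(v)\|_{\VV'}\leq C(1+\|v\|_\VV^{\alpha-1})$ for some $c,C>0$ and $\alpha>1$.\footnote{We state the growth bound as in \cite{PR}. In \cite{E} it is quoted from there but printed with exponent $1$. Coercivity and growth matter here only for well posedness and for It\^o's formula.}
\end{Ass}

\begin{Ass}[Observations]\label{ass:obs}
The map $H:\HH\to\R^{d_y}$ is Lipschitz, $\Gamma$ is deterministic and continuous, and every $R_t$ is invertible.
\end{Ass}

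The following assumption is used only where we say so.

\begin{Ass}[Exponential moments]\label{ass:exp}
$\E e^{a\|u_0\|}<\infty$ for every $a>0$.
\end{Ass}

It is strictly weaker than \cite[Assumption 22]{E}. That assumption asks for exponential moments of the initial empirical variance, which is at least $\|u^1_0-u^2_0\|^2/(2N)$. It therefore implies $\E e^{c\|u_0\|^2}<\infty$ for some $c>0$.

We take well posedness from \cite[Theorems 12 and 17]{E}. Equations \eqref{EnKBF} and \eqref{MF} have unique global strong solutions. For every $T$, the solution of \eqref{MF} belongs to $L^2([0,T]\times\Omega;\HH)\cap L^\alpha([0,T]\times\Omega;\VV)$ and is constructed with $\sup_{t\leq T}\E_Y\|\bar u^i_t\|^2<\infty$ almost surely. Squared norms are differentiated with It\^o's formula \cite[Theorem 4.2.5]{PR}, after localization if necessary.

Each $\bar u^i_t$ is the same functional of $(u^i_0,W^i,Y_{[0,t]})$. Let $\cG:=\sigma(u_0,W,V)$. Then the $\bar u^i$ are i.i.d.\ given $\cG$, and $\E_Y[\phi(\bar u^i_t)]=\E[\phi(\bar u^i_t)|\cG]$. Conditioning on $\cG$ annihilates square integrable It\^o integrals against the $W^i$, and commutes with those against $W$ and $V$.

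It is convenient to normalize the observations. Put $h=h_t:=R_t^{-1/2}H$, and let $L$ be the supremum of $\Lip(h_t)$ over the time interval under consideration. The process $\hat V:=\int R^{-1/2}\Gamma\dd V$ is a standard Brownian motion.

\begin{Def}
For $\fv\in\HH^N$ and a Lipschitz map $\phi$ from $\HH$ to a Euclidean space, set
\begin{align*}
\E^N[\fv]&:=\avg v^i,& \sigma^N[\fv]&:=\avg\|v^i-\E^N[\fv]\|^2,\\
\E^N_\phi[\fv]&:=\avg\phi(v^i),& \CN_\phi[\fv]&:=\avg (v^i-\E^N[\fv])(\phi(v^i)-\E^N_\phi[\fv])'.
\end{align*}
Let $\bar\fu:=(\bar u^1,\dots,\bar u^N)$, $r^i:=u^i-\bar u^i$ and $\xi^i:=\bar u^i-\E_Y[\bar u^i]$. The variances, gains and innovations are
\begin{align*}
\sigma^N_t&:=\sigma^N[\fu_t],& K^N_t&:=\CN_h[\fu_t],& \iota^i_t&:=h(u_t)-\tfrac12\big(h(u^i_t)+\E^N_h[\fu_t]\big),\\
\bar\sigma_t&:=\E_Y\|\xi^1_t\|^2,& \bar K_t&:=\Cov_Y[\bar u^1_t,h(\bar u^1_t)],& \bar\iota^i_t&:=h(u_t)-\tfrac12\big(h(\bar u^i_t)+\E_Y[h(\bar u^1_t)]\big).
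\end{align*}
\end{Def}

The last terms of \eqref{EnKBF} and \eqref{MF} now read $K^N(\iota^i\dd t+\dd\hat V)$ and $\bar K(\bar\iota^i\dd t+\dd\hat V)$.

For two ensembles $\fv,\fw$ let $D^i:=\phi(v^i)-\phi(w^i)-\E^N_\phi[\fv]+\E^N_\phi[\fw]$. For every $m\in\HH$ we have
\begin{align}\label{covid}
\CN_\phi[\fv]-\CN_\phi[\fw]=\avg(v^i-w^i)(\phi(v^i)-\E^N_\phi[\fv])'+\avg(w^i-m)(D^i)' .
\end{align}
The Cauchy--Schwarz inequality, with $m=\E^N[\fw]$, gives
\begin{align}\label{covlip}
\begin{split}
|\CN_\phi[\fv]|&\leq\Lip(\phi)\,\sigma^N[\fv],\\
|\CN_\phi[\fv]-\CN_\phi[\fw]|&\leq\Lip(\phi)\Big(\sqrt{\sigma^N[\fv]}+\sqrt{\sigma^N[\fw]}\Big)\Big(\avg\|v^i-w^i\|^2\Big)^{1/2}.
\end{split}
\end{align}
In particular $|K^N|\leq L\sigma^N$, and in the same way $|\bar K|\leq L\bar\sigma$.

Constants never depend on $N$. The letter $M$ stands for a continuous local martingale that starts at zero and may change from one process to the next. We write $\dd Z\leq a\,\dd t+\dd M$ if $Z-M$ is absolutely continuous with derivative at most $a$.

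\begin{Def}\label{def:order}
Let $I=[t_0,T]$ or $I=[t_0,\infty)$, and consider nonnegative adapted processes that depend on $N$.
\begin{itemize}
\item We write $f=\cO(N^{-a})$ on $I$ if $\sup_N\sup_{t\in I}N^a\|f_t\|_q<\infty$ for every $q<\infty$.
\item We call $G$ exponentially bounded on $I$ if $\sup_N\sup_{t\in I}\E e^{aG_t}<\infty$ for every $a$.
\item We call $\psi$ compensated on $I$ with constants $(\nu,\eta)$ if there is an exponentially bounded $G\geq0$ with
\begin{align}\label{weight}
\dd G\leq(\nu-\psi)\dd t+\dd M^G,\qquad \dd[M^G]\leq\eta\,\dd t .
\end{align}
\end{itemize}
\end{Def}

If $\psi^1,\psi^2$ are compensated with constants $(\nu_j,\eta_j)$, then any $0\leq\psi\leq c_1\psi^1+c_2\psi^2$ is compensated with constants
\begin{align}\label{sumrule}
(c_1\nu_1+c_2\nu_2,\;2c_1^2\eta_1+2c_2^2\eta_2).
\end{align}
The next lemma produces compensated processes. The one after it shows that, in a Gr\"onwall argument, they can be treated much like constants.

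\begin{Lemma}\label{lem:weight}
Let $g,b>0$ be constants and let $Z,k\geq0$ satisfy, on $I$,
\[
\dd Z\leq(-gZ+b-k^2)\dd t+\dd M,\qquad\dd[M]\leq4bZ\dd t .
\]
Suppose that $\sqrt{Z_{t_0}}$ is exponentially bounded. Then $\sqrt Z$ is exponentially bounded on $I$, and $\max\{k,\frac12\sqrt{gZ}\}$ is compensated with constants $(\sqrt b,b/g)$.
\end{Lemma}
\begin{proof}
Let $G:=\sqrt{gZ+b}/g$, so that $gG\geq\sqrt b$. Since the square root is concave, It\^o's formula yields
\[
\dd G\leq\frac{-g^2G^2+2b-k^2}{2gG}\dd t+\dd M^G\leq\Big(\sqrt b-\frac{gG}2-\frac{k^2}{2gG}\Big)\dd t+\dd M^G,
\]
where $\dd M^G=\dd M/(2gG)$ and $\dd[M^G]\leq (b/g)\dd t$. The sum $\frac{gG}2+\frac{k^2}{2gG}$ is at least $k$ and at least $\frac12\sqrt{gZ}$. This proves \eqref{weight}. Dropping the term with $k$ we also get
\[
G_t\leq G_{t_0}+\frac{2\sqrt b}{g}+\int_{t_0}^te^{-g(t-\tau)/2}\dd M^G_\tau .
\]
For fixed $t$ the integral is the terminal value of a martingale with bracket at most $b/g^2$. Hence $\E e^{aG_t}\leq\exp\big(2a\sqrt b/g+a^2b/(2g^2)\big)\E e^{aG_{t_0}}$. Finally $\sqrt Z\leq\sqrt g\,G$.
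\end{proof}

\begin{Lemma}\label{lem:gronwall}
Let $p\geq1$, $\mu\in\R$ and $\nu,\eta\geq0$. Let $U,f,\psi,G\geq0$ satisfy \eqref{weight} and
\[
\dd U\leq\big((\mu+\psi)U+f\big)\dd t+\dd M,\qquad\dd[M]\leq U(\eta U+f)\dd t
\]
on $I$. Put $F:=\|U_{t_0}e^{G_{t_0}}\|_p+\sup_{t\in I}\|f_te^{G_t}\|_p$.
\begin{enumerate}
\item[(a)] If $I$ is bounded, then $\|\sup_{t\in I}U_t\|_p\leq CF$.
\item[(b)] If $\mu+\nu+2p\eta<0$, then $\sup_{t\in I}\|U_t\|_p\leq CF$, also for unbounded $I$.
\end{enumerate}
The constant depends only on $p,\mu,\nu,\eta$ and, in (a), on the length of $I$.
\end{Lemma}
\begin{proof}
Assume $F<\infty$ and let $\hat U:=Ue^G$, $\hat f:=fe^G$. The Kunita--Watanabe inequality gives $\dd[M,M^G]\leq\sqrt{\eta U(\eta U+f)}\,\dd t\leq(\eta U+f/2)\dd t$. In the product rule $\psi$ cancels, and we obtain
\[
\dd\hat U\leq\big((\mu+\nu+\tfrac32\eta)\hat U+\tfrac32\hat f\big)\dd t+\dd\hat M,\qquad\dd[\hat M]\leq\hat U(4\eta\hat U+2\hat f)\dd t .
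\]

(a) Stop when $\hat U\geq n$. The Burkholder--Davis--Gundy and Young inequalities show, for any $\delta>0$ and for the stopped processes, that
\[
\E\sup_{\tau\leq t}|\hat M_\tau|^p\leq\delta\,\E\sup_{\tau\leq t}\hat U_\tau^p+C_\delta\int_{t_0}^t\E[\hat U_\tau^p+\hat f_\tau^p]\dd\tau .
\]
For small $\delta$ the first term can be absorbed, and Gr\"onwall's lemma gives $\E\sup\hat U^p\leq CF^p$. Let $n\to\infty$ and use $U\leq\hat U$.

(b) Let $\kappa:=-(\mu+\nu+2p\eta)$ and $\delta>0$. The drift of $(\hat U+\delta)^p$ is at most
\[
p(\hat U+\delta)^{p-1}\big(-\kappa\hat U+(p+1)\hat f\big)\leq-\tfrac{p\kappa}2(\hat U+\delta)^p+C(\hat f+\delta)^p .
\]
Multiply by $e^{p\kappa t/2}$, localize and take expectations. The claim follows from Fatou's lemma and $\delta\to0$.
\end{proof}

If $G$ is exponentially bounded and $U_{t_0},f=\cO(N^{-1})$, then $F\leq C/N$ by the Cauchy--Schwarz inequality. We will also use the lemma without a weight, that is, with $G=\psi=\nu=0$.

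\section{Analysis of the EnKBF}\label{sec:particle}

We start from the variance equation of \cite[Section 3]{E}, keeping its dissipative term.

\begin{Lemma}
For every $N$,
\begin{align}\label{var}
\dd\sigma^N\leq(\lambda\sigma^N+\beta-|K^N|^2)\dd t+\dd M,\qquad\dd[M]\leq\frac{4\beta}N\sigma^N\dd t .
\end{align}
\end{Lemma}
\begin{proof}
Let $m:=\E^N[\fu]$ and $\tilde u^i:=u^i-m$. The filter contributes only the drift $-\frac12K^N(h(u^i)-\E^N_h[\fu])$ to $\dd\tilde u^i$, and therefore the drift $-|K^N|^2$ to $\dd\sigma^N$. Since $\sum_i\tilde u^i=0$, the contribution of $\cA$ is $\frac2N\sum_i\langle\cA(u^i)-\cA(m),\tilde u^i\rangle\leq\lambda\sigma^N$. The It\^o correction is $\frac{N-1}{N^2}\sum_i|\cB(u^i)\sqrt\cQ|^2\leq\beta$. The martingale is given by $\dd M=\frac2N\sum_i\langle\tilde u^i,\cB(u^i)\dd W^i\rangle$, and independence of the $W^i$ gives the bound on its bracket.
\end{proof}

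\begin{Def}
A pair $(\lambda_*,\beta_*)$ with $\beta_*\geq\beta$ is admissible if $\lambda\sigma+\beta-|K|^2\leq\lambda_*\sigma+\beta_*$ holds both for $(\sigma,K)=(\sigma^N,K^N)$, for all $N$, and for $(\sigma,K)=(\bar\sigma,\bar K)$. To such a pair we associate the deterministic function $s$ with
\[
\dot s_t=\lambda_*s_t+\beta_*,\qquad s_0=\E\|u_0-\E u_0\|^2 .
\]
\end{Def}

The pair $(\lambda,\beta)$ is always admissible. We need a different one only for Theorem \ref{unstable}.

We will repeatedly use the Marcinkiewicz--Zygmund inequality. If $\chi^1,\dots,\chi^N$ take values in a Hilbert space and are i.i.d.\ given $\cG$, then
\begin{align}\label{MZ}
\Big\|\avg\chi^i-\E[\chi^1|\cG]\Big\|_q\leq C_qN^{-1/2}\|\chi^1\|_q,\qquad q\geq2 .
\end{align}
It follows from Burkholder's inequality for the martingale differences $\chi^i-\E[\chi^1|\cG]$ and Minkowski's inequality.

\begin{Prop}\label{prop:particle}
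Let Assumption \ref{ass:exp} hold.
\begin{enumerate}
\item[(a)] On every $[0,T]$, the process $\sqrt{\sigma^N}$ is exponentially bounded and $|K^N|$ is compensated.
\item[(b)] For any admissible pair, $\sigma^N=\cO(1)$ and $(\sigma^N-s)_+=\cO(N^{-1/2})$ on every $[0,T]$. If $\lambda_*<0$, this holds on $[0,\infty)$.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) The function $x\mapsto\cosh(a\sqrt x)$ is a power series with nonnegative coefficients, and so is convex on $[0,\infty)$. Hence
\begin{align}\label{cosh}
\E\cosh\Big(a\Big(\avg\|u^i_0\|^2\Big)^{1/2}\Big)\leq\E\cosh(a\|u_0\|)<\infty .
\end{align}
Thus $\sqrt{\sigma^N_0}$ is exponentially bounded. With $\omega:=|\lambda|+1$, apply Lemma \ref{lem:weight} to $Z=e^{-\omega t}\sigma^N$, $k=e^{-\omega t/2}|K^N|$, $g=1$ and $b=\beta$.

(b) Lemma \ref{lem:gronwall}, without a weight and with $\mu=\lambda_*$, $\eta=0$, $f=4\beta_*$, gives $\sigma^N=\cO(1)$. Next, \eqref{var} implies
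\[
\sigma^N_t-s_t\leq e^{\lambda_*t}(\sigma^N_0-s_0)+\int_0^te^{\lambda_*(t-\tau)}\dd M_\tau .
\]
Since $\sigma^N_0\leq\frac1N\sum_i\|u^i_0-\E u_0\|^2$, inequality \eqref{MZ} gives $(\sigma^N_0-s_0)_+=\cO(N^{-1/2})$. For $q\geq2$, the squared $L^q$ norm of the integral is at most $\frac CN\int_0^te^{2\lambda_*(t-\tau)}\|\sigma^N_\tau\|_{q/2}\dd\tau$. Both claims follow.
\end{proof}

\begin{Rmk}[Literature]
The term $-|K^N|^2$ is the trace of the quadratic term of the Riccati equation. For linear observations it is used to bound the variance \cite{DT,WRS}. For general $H$ it need not control the variance, but it does control the time integral of the gain. This is why exponential moments of $\sqrt{\sigma^N}$ suffice here, while \cite[Proposition 14]{E} works with those of $\sigma^N$.
\end{Rmk}

\section{Analysis of the mean field EnKBF}\label{sec:mf}

The mean field variance has a deterministic bound, as observed in \cite[Section 4]{E}.

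\begin{Lemma}\label{lem:mfvar}
For every admissible pair, $\bar\sigma_t\leq s_t$ and $|\bar K_t|\leq Ls_t$.
\end{Lemma}
\begin{proof}
The equation for $D:=\bar u^1-\bar u^2$ contains no $\dd Y$ term, and
\[
\dd\|D\|^2\leq\big(\lambda\|D\|^2+2\beta-\langle D,\bar K(h(\bar u^1)-h(\bar u^2))\rangle\big)\dd t+\dd M ,
\]
with $M$ driven by $W^1$ and $W^2$. Given $\cG$, the expectation of $\|D\|^2$ is $2\bar\sigma$ and that of the inner product is $2|\bar K|^2$. Hence $\dd\bar\sigma\leq(\lambda\bar\sigma+\beta-|\bar K|^2)\dd t\leq(\lambda_*\bar\sigma+\beta_*)\dd t$, and $\bar\sigma_0=s_0$.
\end{proof}

To control the innovations we introduce the tracking errors
\[
e^i:=u-\bar u^i,\qquad\bar e:=\E[e^1|\cG],\qquad\bar J:=\E\big[\|e^1\|^2\big|\cG\big],\qquad J=J^N:=\avg\|e^i\|^2+\bar J .
\]
They are adapted, because $\bar e=u-\E_Y[\bar u^1]$ and $\bar J=\|\bar e\|^2+\bar\sigma$. We have $\xi^1=\bar e-e^1$ and
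\begin{align}\label{innov}
|\bar\iota^i|\leq\frac L2\big(\|e^i\|+\sqrt{\bar J}\big),\qquad\avg|\bar\iota^i|^2\leq\frac{L^2}2J,\qquad\|\xi^1\|^2\leq2J^1 .
\end{align}

\begin{Prop}\label{prop:track}
Let $b_t:=4\beta+2|\bar K_t|^2$ and $\Theta:=-\frac2N\sum_i\langle e^i,\bar K\bar\iota^i\rangle-2\E[\langle e^1,\bar K\bar\iota^1\rangle|\cG]$. Then
\begin{align}\label{track}
\dd J\leq(\lambda J+\Theta+b_t)\dd t+\dd M,\qquad\dd[M]\leq4b_tJ\dd t,\qquad\Theta\leq3L|\bar K|J .
\end{align}
Under Assumption \ref{ass:exp}, $\sqrt J$ is exponentially bounded and compensated on every $[0,T]$.
\end{Prop}
\begin{proof}
By \eqref{mono} and the independence of $W,W^i,\hat V$,
\begin{align*}
\dd\|e^i\|^2&\leq\big(\lambda\|e^i\|^2-2\langle e^i,\bar K\bar\iota^i\rangle+b_t/2\big)\dd t+\dd M^i,\\
\dd M^i&=2\langle e^i,\cB(u)\dd W-\cB(\bar u^i)\dd W^i-\bar K\dd\hat V\rangle ,
\end{align*}
and $\dd[M^i]\leq2b_t\|e^i\|^2\dd t$. Conditioning It\^o's formula for $\|e^1\|^2$ on $\cG$ gives the corresponding inequality for $\bar J$. Its martingale part is $2\langle\bar e,\cB(u)\dd W-\bar K\dd\hat V\rangle$, with bracket at most $2b_t\bar J\dd t$. By convexity, the bracket of $\frac1N\sum_iM^i$ is at most the average of the brackets. Adding up proves the first two inequalities in \eqref{track}. By \eqref{innov},
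\[
2|\langle e^i,\bar K\bar\iota^i\rangle|\leq L|\bar K|\big(\tfrac32\|e^i\|^2+\tfrac12\bar J\big),
\]
which proves the third.

Under Assumption \ref{ass:exp}, $\sqrt{J_0}$ is exponentially bounded by \eqref{cosh}. On $[0,T]$ the gain $\bar K$ is bounded by a constant. So for a large constant $\omega$, Lemma \ref{lem:weight} applies to $Z=e^{-\omega t}J$ with $k=0$ and $g=1$.
\end{proof}

Finally we record the sampling errors of the mean field ensemble,
\[
\zeta_\phi:=\big|\E^N_\phi[\bar\fu]-\E_Y[\phi(\bar u^1)]\big|,\qquad\Lambda_\phi:=\big|\CN_\phi[\bar\fu]-\Cov_Y[\bar u^1,\phi(\bar u^1)]\big| .
\]

\begin{Lemma}\label{lem:LLN}
For $q\geq2$ and at each time,
\[
\|\zeta_\phi\|_q+\|\Lambda_\phi\|_q\leq\frac{C_q}{\sqrt N}\min\Big\{\Lip(\phi)\big(1+\|\xi^1\|_{2q}^2\big),\ \sup|\phi|\,\big(1+\|\xi^1\|_q\big)\Big\}.
\]
\end{Lemma}
\begin{proof}
Let $y^i:=\phi(\bar u^i)-\E_Y[\phi(\bar u^1)]$. Then $|y^i|\leq2\sup|\phi|$ and $\|y^1\|_{2q}\leq2\Lip(\phi)\|\xi^1\|_{2q}$. Moreover
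\[
\CN_\phi[\bar\fu]=\avg\xi^i(y^i)'-\Big(\avg\xi^i\Big)\Big(\avg y^i\Big)' .
\]
Apply \eqref{MZ} to $y^i$, $\xi^i$ and $\xi^i(y^i)'$, and use H\"older's inequality.
\end{proof}

\section{Quantitative propagation of chaos}\label{sec:poc}

Let $\Delta:=K^N-\bar K$. Subtracting \eqref{MF} from \eqref{EnKBF} and using \eqref{mono}, we find
\begin{align}\label{error}
\dd X\leq\Big(\lambda X+|\Delta|^2+\frac2N\sum_{i=1}^N\langle r^i,K^N\iota^i-\bar K\bar\iota^i\rangle\Big)\dd t+\dd M,\qquad\dd[M]\leq X\Big(4|\Delta|^2+\frac{16\beta}N\Big)\dd t .
\end{align}
Here $\dd M=\frac2N\sum_i\langle r^i,(\cB(u^i)-\cB(\bar u^i))\dd W^i+\Delta\dd\hat V\rangle$, and the factor $1/N$ in the bracket comes from the independence of the $W^i$. The interaction term can be split in two ways,
\begin{align}\label{split}
K^N\iota^i-\bar K\bar\iota^i=\Delta\bar\iota^i+K^N(\iota^i-\bar\iota^i)=\Delta\iota^i+\bar K(\iota^i-\bar\iota^i),
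\end{align}
and in both we can use
\begin{align}\label{innovdiff}
\Big(\avg|\iota^i-\bar\iota^i|^2\Big)^{1/2}\leq L\sqrt X+\tfrac12\zeta_h .
\end{align}

\subsection{Finite time horizons}

The Lipschitz constant in \eqref{covlip} is random. The next lemma replaces it by a deterministic one, at the cost of a remainder of Monte Carlo size.

\begin{Lemma}\label{lem:gain}
Fix an admissible pair. Suppose that, on $I$, we have $J=\cO(1)$ and $(\sigma^N-s)_+=\cO(N^{-1/2})$. Let $\phi=\phi_t$ be deterministic with $\Lip(\phi_t)\leq\ell$. Then there is $\cE=\cO(N^{-1/2})$ on $I$ with
\[
\big|\CN_\phi[\fu]-\Cov_Y[\bar u^1,\phi(\bar u^1)]\big|\leq2\ell\sqrt{sX}+\cE .
\]
Moreover $\zeta_\phi=\cO(N^{-1/2})$ on $I$.
\end{Lemma}
\begin{proof}
By \eqref{innov} we have $\|\xi^1\|=\cO(1)$. Lemma \ref{lem:LLN} therefore gives $\zeta_\phi,\Lambda_\phi=\cO(N^{-1/2})$. Since $\sigma^N[\bar\fu]\leq\frac1N\sum_i\|\xi^i\|^2$ and $\bar\sigma\leq s$, inequality \eqref{MZ} also gives $(\sigma^N[\bar\fu]-s)_+=\cO(N^{-1/2})$.

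Let $\rho:=\sqrt{\sigma^N[\fu]}+\sqrt{\sigma^N[\bar\fu]}$. Using both inequalities in \eqref{covlip},
\[
|\CN_\phi[\fu]-\CN_\phi[\bar\fu]|\leq\ell\rho\min\{\sqrt X,\rho\}\leq2\ell\sqrt{sX}+\ell\rho\,(\rho-2\sqrt s)_+ .
\]
It remains to note that
\[
\rho\,(\rho-2\sqrt s)_+\leq(\rho^2-4s)_+\leq2(\sigma^N[\fu]-s)_++2(\sigma^N[\bar\fu]-s)_+ .\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:error}
Suppose that the hypotheses of Lemma \ref{lem:gain} hold and that $s$ is bounded on $I$. For every $\delta>0$ there is $f=\cO(N^{-1})$ on $I$ such that
\begin{align}\label{error2}
\dd X\leq\big((\lambda+\delta+8L^2s+\psi)X+f\big)\dd t+\dd M,\qquad\dd[M]\leq X(32L^2sX+f)\dd t ,
\end{align}
where $\psi:=2L|K^N|+3L^2\sqrt{sJ}$.
\end{Prop}
\begin{proof}
Lemma \ref{lem:gain} gives $|\Delta|\leq2L\sqrt{sX}+\cE$, and so $|\Delta|^2\leq8L^2sX+2\cE^2$. By the first splitting in \eqref{split}, together with \eqref{innov} and \eqref{innovdiff}, the interaction term in \eqref{error} is at most
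\[
L\sqrt{2JX}\,|\Delta|+|K^N|\big(2LX+\zeta_h\sqrt X\big)\leq\psi X+\big(L\sqrt{2J}\,\cE+L\sigma^N\zeta_h\big)\sqrt X .
\]
The last bracket is $\cO(N^{-1/2})$. Young's inequality completes the proof.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{main}
Let Assumptions \ref{ass:signal}, \ref{ass:obs} and \ref{ass:exp} hold. For all $T,p\in(0,\infty)$ there is a constant $C$ such that
\[
\E\Big[\sup_{t\leq T}\Big(\avg\|u^i_t-\bar u^i_t\|^2\Big)^p\Big]\leq CN^{-p}\qquad\text{for all }N\geq1 .
\]
The constant depends only on $p,T,\lambda,\beta,L$ and the law of $\|u_0\|$.
\end{Thm}
\begin{proof}
By Jensen's inequality we may assume $p\geq1$. Propositions \ref{prop:particle}(b) and \ref{prop:track} show that Proposition \ref{prop:error} applies on $[0,T]$. We take $\delta=1$. By Proposition \ref{prop:particle}(a), Proposition \ref{prop:track} and \eqref{sumrule}, the process $\psi$ is compensated with some constants $(\nu,\eta)$. Enlarge $\eta$ so that $\eta\geq32L^2\sup_{t\leq T}s_t$. Since $X_0=0$ and $f=\cO(N^{-1})$, Lemma \ref{lem:gronwall}(a) gives $\|\sup_{t\leq T}X_t\|_p\leq C/N$.
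\end{proof}

For bounded $H$, the case treated in \cite{E}, Assumption \ref{ass:exp} can be dropped and no integrability is lost between the initial law and the error. In particular the mean square rate holds for every square integrable $u_0$.

With so few moments the empirical variance does not concentrate well enough for Lemma \ref{lem:gain}. Instead we discard a few outlying particles, using the following case of \cite[Theorem 3.1.1]{T}. Let $P$ be a product probability measure on $\R^N$, let $\mathcal S$ be compact, and let $n_{\mathcal S}(x)$ be the minimum over $y,z\in\mathcal S$ of $\#\{i:x_i\notin\{y_i,z_i\}\}$. Then
\begin{align}\label{tal}
\int2^{n_{\mathcal S}}\dd P\leq P(\mathcal S)^{-2}.
\end{align}

\begin{Thm}\label{bounded}
Let Assumptions \ref{ass:signal} and \ref{ass:obs} hold and let $H$ be bounded. If $p\geq1$ and $\E\|u_0\|^{2p}<\infty$, then for every $T$ there is a constant $C$ such that \eqref{rate} holds for all $N\geq1$.
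\end{Thm}
\begin{proof}
Let $h_\infty$ bound $|h_t|$ for $t\leq T$. Lemma \ref{lem:gronwall}(a), applied without a weight to \eqref{track} with $N=1$, bounds $\|J^1_t\|_p$ on $[0,T]$. By \eqref{innov} and Lemma \ref{lem:LLN},
\[
\|\xi^1_t\|_{2p}\leq C,\qquad\|\zeta_h\|_{2p}+\|\Lambda_h\|_{2p}\leq CN^{-1/2}\qquad\text{on }[0,T].
\]

\underline{Step 1:} \textit{The gain.} Fix $t\leq T$. Let $n$ be the least integer such that, after removing the $n$ largest of the numbers $\|\xi^i_t\|^2$, the others sum to at most $4Ns_t$. Let $\mathcal R$ be the set of removed indices. Given $\cG$, these numbers are i.i.d.\ with mean at most $s_t$. By Markov's inequality, their vector lies in
\[
\mathcal S:=\Big\{y\in[0,\infty)^N:\sum_iy_i\leq2Ns_t\Big\}
\]
with conditional probability at least $1/2$. The coordinates that agree with one of two points of $\mathcal S$ sum to at most $4Ns_t$, so $n\leq n_{\mathcal S}$. Hence $\E2^n\leq4$ by \eqref{tal}. Now
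\[
\Xi:=\frac1N\sum_{i\in\mathcal R}\|\xi^i\|\leq\frac n{\sqrt N}+\avg\|\xi^i\|\mathbf 1_{\{\|\xi^i\|>\sqrt N\}} .
\]
The last average has conditional mean at most $s_t/\sqrt N$. Thus \eqref{MZ} gives $\|\Xi\|_{2p}\leq CN^{-1/2}$.

We use \eqref{covid} with $\fv=\fu$, $\fw=\bar\fu$, $\phi=h$ and $m=\E_Y[\bar u^1]$. Here $|D^i|\leq4h_\infty$ and $\frac1N\sum_i|D^i|^2\leq L^2X$. We apply the first bound for $i\in\mathcal R$, and the second together with the Cauchy--Schwarz inequality for $i\notin\mathcal R$. This yields
\[
|\Delta|\leq(h_\infty+2L\sqrt{s_t})\sqrt X+4h_\infty\Xi+\Lambda_h .
\]

\underline{Step 2:} \textit{The error.} We use the second splitting in \eqref{split}, with $|\iota^i|\leq2h_\infty$ and $|\bar K|\leq Ls$. By \eqref{innovdiff}, the drift in \eqref{error} is at most $C(X+|\Delta|^2+\zeta_h^2)$. Step 1 then gives
\[
\dd X\leq(CX+f)\dd t+\dd M,\qquad\dd[M]\leq X(CX+f)\dd t,
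\]
with $f:=C(\Xi^2+\Lambda_h^2+\zeta_h^2+1/N)$. Since $\sup_{t\leq T}\|f_t\|_p\leq C/N$, Lemma \ref{lem:gronwall}(a) without a weight finishes the proof.
\end{proof}

\begin{Rmk}[Literature]
The synchronous coupling is that of \cite{LS,E}. Concentration of empirical moments has been used to make up for missing global Lipschitz bounds in the ensemble Langevin sampler \cite{V} and in consensus-based optimization \cite{GHKV}. Lemma \ref{lem:gain} is a version of that idea. Those systems have no observation process, and the innovation does not concentrate as $N\to\infty$, which is why we also need the weight $e^G$. Multiplying a distance by a Lyapunov weight is a known device in ergodic theory \cite{HMS,EGZ}. The use of \eqref{tal} to remove the largest terms of a sum is due to Talagrand \cite{T}.
\end{Rmk}

\subsection{Time uniform estimates}\label{sec:unif}

For dissipative signals it suffices to keep track of the constants in the proof of Theorem \ref{main}.

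\begin{Thm}\label{dissipative}
Let Assumptions \ref{ass:signal}, \ref{ass:obs} and \ref{ass:exp} hold, and let $L=\sup_{t\geq0}\Lip(R_t^{-1/2}H)\in(0,\infty)$. If $p\geq1$ and
\[
\lambda\leq-16L\sqrt{p\beta},
\]
then there is a constant $C$ such that $\sup_{t\geq0}\E X_t^p\leq CN^{-p}$ for all $N\geq1$.
\end{Thm}
\begin{proof}
Put $\gamma:=-\lambda$ and $\theta:=L^2\beta/\gamma^2\leq1/(256p)$. Since $s_t\to\beta/\gamma$, there is $t_0$ such that $s\leq2\beta/\gamma$ on $I:=[t_0,\infty)$. On $I$ we then have
\[
L|\bar K|\leq L^2s\leq2\theta\gamma,\qquad|\bar K|^2\leq4\theta\beta .
\]
By Propositions \ref{prop:particle} and \ref{prop:track}, $\sqrt{\sigma^N_{t_0}}$ and $\sqrt{J_{t_0}}$ are exponentially bounded. We apply Lemma \ref{lem:weight} on $I$ twice.
\begin{itemize}
\item By \eqref{var}, with $(g,b)=(\gamma,\beta)$, the process $|K^N|$ is compensated with constants $(\sqrt\beta,\beta/\gamma)$.
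\item By \eqref{track}, with $(g,b)=(\gamma/2,5\beta)$, we have $J=\cO(1)$, and $\frac12\sqrt{\gamma J/2}$ is compensated with constants $(\sqrt{5\beta},10\beta/\gamma)$.
\end{itemize}
In view of Proposition \ref{prop:particle}(b), inequality \eqref{error2} holds on $I$. We take $\delta=\gamma/10$. Moreover
\[
\psi\leq2L|K^N|+12L\sqrt\theta\cdot\tfrac12\sqrt{\gamma J/2}.
\]
By \eqref{sumrule}, $\psi$ is compensated with constants $\nu:=(2\sqrt\theta+27\theta)\gamma$ and $(8+2880\theta)\theta\gamma$. The latter constant and $32L^2s$ are both at most $\eta:=64\theta\gamma$. With $\mu:=(-\frac9{10}+16\theta)\gamma$ we get
\[
\frac{\mu+\nu+2p\eta}\gamma=-\frac9{10}+2\sqrt\theta+43\theta+128p\theta\leq-\frac9{10}+\frac18+\frac{43}{256}+\frac12<0 .
\]
Theorem \ref{main} covers $[0,t_0]$ and gives $X_{t_0}=\cO(N^{-1})$. Lemma \ref{lem:gronwall}(b) covers $I$.
\end{proof}

If the signal is unstable, the contraction has to come from the filter. We consider the observation regime in which \cite{WRS} proved long time accuracy, at fixed $N$, for a variant of \eqref{EnKBF}.

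\begin{Thm}\label{unstable}
Let $\VV=\HH=\R^d$, let $\cA$ be globally Lipschitz, and let $\cB$ be constant with $\cB\cQ\cB'$ invertible. Let $H$ and $\Gamma$ be invertible $d\times d$ matrices, let $\Gamma_t=\varepsilon\Gamma$, and let Assumption \ref{ass:exp} hold. For every $p\geq1$ there is $\varepsilon_0>0$, independent of the initial law, with the following property. For each $\varepsilon\in(0,\varepsilon_0]$ there are $N_0$ and $C$ such that
\[
\sup_{t\geq0}\E X_t^p\leq CN^{-p}\qquad\text{for all }N\geq N_0 .
\]
\end{Thm}
\begin{proof}
\underline{Step 1:} \textit{Rescaling.} Equations \eqref{EnKBF} and \eqref{MF} keep their form under linear changes of the state. In the coordinates $(\Gamma\Gamma')^{-1/2}Hv$ we have $h=\varepsilon^{-1}\mathrm{id}$. Let $\varsigma^2$ be the smallest eigenvalue of $\cB\cQ\cB'$ in these coordinates. Replace each state process $v_t$ by $(\varepsilon\varsigma)^{-1/2}v_{\varepsilon t/\varsigma}$, and rescale the Brownian motions and the observations accordingly. We arrive at the same equations with
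\[
h=\mathrm{id},\qquad\cB\cQ\cB'=S^2,\qquad\Lip(\cA)\leq\delta .
\]
Here $S\geq\mathrm{Id}$ is symmetric and independent of $\varepsilon$, and $\delta$ is a fixed positive multiple of $\varepsilon$. We can take $\lambda=2\delta$, $\beta=|S|^2$ and $L=1$.

In this proof $c$ denotes constants that depend only on $d$ and $S$, whereas $\cO$-terms may also depend on $\delta$. We take $\delta\leq1/16$ small in terms of $d$, $S$ and $p$.

The gains are now the covariance matrices, $K^N=P^N$ and $\bar K=\bar P$. We have $|P|^2\geq(\mathrm{tr}P)^2/d$ and $2\sigma-\sigma^2/d\leq d$. So the pair $(-1,\beta+d)$ is admissible, and we use it to define $s$. By Proposition \ref{prop:particle}(b), $\sigma^N=\cO(1)$ and $(\sigma^N-s)_+=\cO(N^{-1/2})$ on $[0,\infty)$.

Let $F^N:=\CN_\cA[\fu]+\CN_\cA[\fu]'$, and define $\bar F$ in the same way from $\Cov_Y[\bar u^1,\cA(\bar u^1)]$. Then $|F^N|\leq2\delta\sigma^N$ and $|\bar F|\leq2\delta s$. It\^o's formula gives
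\begin{align}\label{riccati}
\dd P^N=\Big(\big(1-\tfrac1N\big)S^2-(P^N)^2+F^N\Big)\dd t+\dd M^P,\qquad\frac{\dd\bar P}{\dd t}=S^2-\bar P^2+\bar F .
\end{align}
Here $\dd M^P$ is $\frac1N\sum_i(u^i-\E^N[\fu])(\cB\dd W^i)'$ plus its transpose. The brackets of its entries sum to at most $4\beta\sigma^NN^{-1}\dd t$. For symmetric $P_1\geq0$ and $P_2\geq a\,\mathrm{Id}$ we will use
\begin{align}\label{square}
\langle P_1-P_2,P_1^2-P_2^2\rangle=\mathrm{tr}\big[(P_1+P_2)(P_1-P_2)^2\big]\geq a|P_1-P_2|^2 .
\end{align}

\underline{Step 2:} \textit{The mean field filter.} By \eqref{riccati} and \eqref{square},
\[
\frac{\dd}{\dd t}|\bar P-S|^2\leq-|\bar P-S|^2+4\delta^2s^2 .
\]
Also $s_t\to\beta+d$. For small $\delta$ there is therefore a deterministic $t_0$ such that $s\leq c$ and $|\bar P-S|\leq\frac12$ on $I:=[t_0,\infty)$. In particular $\bar P\geq\frac12\mathrm{Id}$ on $I$. Since $\bar\iota^i=\frac12(e^i+\bar e)$,
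\[
\Theta=-\avg\langle e^i,\bar P(e^i+\bar e)\rangle-\E[\langle e^1,\bar Pe^1\rangle|\cG]-\langle\bar e,\bar P\bar e\rangle\leq-\frac14J .
\]
Here we used $-2\langle e^i,\bar P\bar e\rangle\leq\langle e^i,\bar Pe^i\rangle+\langle\bar e,\bar P\bar e\rangle$. We apply Lemma \ref{lem:weight} to \eqref{track} with $g=1/8$ and $b=c$. It shows that, on $I$, $J=\cO(1)$ and $\sqrt J$ is compensated with constants $(c,c)$. Lemma \ref{lem:gain} now gives, on $I$,
\begin{align}\label{Fdiff}
|F^N-\bar F|\leq c\delta\sqrt X+\cO(N^{-1/2}),\qquad|\Delta|\leq c\sqrt X+\cO(N^{-1/2}),\qquad\zeta_h=\cO(N^{-1/2}).
\end{align}

\underline{Step 3:} \textit{A lower bound for the sample covariance.} From here on let $N\geq\delta^{-2}$. Put $Z:=(|P^N-S|^2+\delta^2)^{1/2}$. As a function of $P^N$, it has gradient $(P^N-S)/Z$ and Hessian bounded by $1/\delta$. By \eqref{riccati} and \eqref{square},
\[
\dd Z\leq\Big(-\frac{|P^N-S|^2}Z+\frac\beta N+2\delta\sigma^N+\frac{2\beta\sigma^N}{N\delta}\Big)\dd t+\dd M,\qquad\dd[M]\leq\frac{4\beta\sigma^N}N\dd t .
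\]
We have $Z\geq\delta$, $|P^N-S|^2/Z\geq Z-\delta$ and $\sigma^N\leq c(1+Z)$. For small $\delta$ it follows that
\[
\dd Z\leq(-Z/2+c\delta)\dd t+\dd M,\qquad\dd[M]\leq4c\delta Z\dd t .
\]
Since $Z_0\leq\sigma^N_0+c$, Lemma \ref{lem:weight} shows that $\sqrt Z$ is compensated on $[0,\infty)$ with constants $(c\sqrt\delta,c\delta)$. Furthermore
\[
P^N\geq(1-Z)_+\mathrm{Id}\geq(1-\sqrt Z)\,\mathrm{Id}.
\]

\underline{Step 4:} \textit{Joint contraction of particles and covariances.} In the present setting
\[
2(\bar\iota^i-\iota^i)=r^i+\E^N[\fu-\bar\fu]+\big(\E^N[\bar\fu]-\E_Y[\bar u^1]\big).
\]
Insert this into the first splitting in \eqref{split}. The middle term contributes a nonpositive quantity to \eqref{error}, because $P^N\geq0$. By Step 3 and \eqref{innov},
\[
\dd X\leq\Big((-1+2\delta+\sqrt Z)X+|\Delta|^2+\sqrt{2JX}\,|\Delta|+\sigma^N\zeta_h\sqrt X\Big)\dd t+\dd M ,
\]
with the bracket given in \eqref{error}. For $\Delta=P^N-\bar P$, relations \eqref{riccati}, \eqref{square} and $\bar P\geq\frac12\mathrm{Id}$ give, on $I$,
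\[
\dd|\Delta|^2\leq\Big(-|\Delta|^2+2|\Delta|\Big(|F^N-\bar F|+\frac\beta N\Big)+\frac{4\beta\sigma^N}N\Big)\dd t+\dd M,\qquad\dd[M]\leq\frac{16\beta\sigma^N}N|\Delta|^2\dd t .
\]
Let $\cX:=X+|\Delta|^2/\delta$. Then $|\Delta|^2\leq\delta\cX$ and $2\sqrt X|\Delta|\leq\sqrt\delta\cX$. We combine the two inequalities, use the first bound in \eqref{Fdiff}, and estimate the terms of the form $\cO(N^{-1/2})\sqrt\cX$ together by $\frac14\cX+\cO(N^{-1})$. The result is
\[
\dd\cX\leq\Big(\big(-\tfrac34+c\sqrt\delta+\sqrt Z+\sqrt{\delta J}\big)\cX+f\Big)\dd t+\dd M,\qquad\dd[M]\leq\cX(8\delta\cX+f)\dd t ,
\]
with $f=\cO(N^{-1})$ on $I$. By Steps 2 and 3 and \eqref{sumrule}, $\sqrt Z+\sqrt{\delta J}$ is compensated with constants $(c\sqrt\delta,c\delta)$. The condition of Lemma \ref{lem:gronwall}(b) becomes $-\frac34+c\sqrt\delta+cp\delta<0$, which holds for small $\delta$.

Theorem \ref{main} covers $[0,t_0]$. Together with \eqref{Fdiff} it gives $\cX_{t_0}=\cO(N^{-1})$. Hence $\sup_{t\in I}\|\cX_t\|_p\leq C/N$. Undoing Step 1 changes $X$ by at most a constant factor.
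\end{proof}

\begin{Rmk}
We do not claim that the smallness conditions in Theorems \ref{dissipative} and \ref{unstable} are optimal. Time uniform convergence for nonlinear signals that are both unstable and only partially observed is not settled here. Signals that are only locally monotone, such as the Navier--Stokes equations, lie outside Assumption \ref{ass:signal}.
\end{Rmk}

\appendix

\section{Optimality of the moment condition and of the rate}

Comparing Theorems \ref{main} and \ref{bounded}, one might suspect that Assumption \ref{ass:exp} is an artefact of the proof. It is not. A large innovation can amplify the sampling error of the gain exponentially fast, even when the signal does not move.

\begin{Thm}\label{lower}
Let $\VV=\HH=\R^d$, $\cA=0$, $\cB=0$, $d_y=1$ and $\Gamma=1$. Let $u_0$ be square integrable, and let $w$ be a unit vector such that $\langle u_0,w\rangle$ has unbounded support. Then there are a smooth Lipschitz function $H$ and a constant $c>0$ with the following property. For every $T>0$ there is $C_T$ such that, for all large $N$,
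\begin{align}\label{lowerbound}
\PP\Big(\sup_{t\leq T}X_t\geq c\Big)\geq c\,\PP\Big(|\langle u_0,w\rangle|\geq\frac{\log N}{cT}+C_T\Big).
\end{align}
\end{Thm}
\begin{proof}
If $H(v)$ depends only on $\langle v,w\rangle$, the $w$-components of \eqref{EnKBF} and \eqref{MF} solve the corresponding one dimensional equations, and their error is at most $X$. So we may assume $d=1$. Set
\[
H(v):=\sqrt{1+v^2}-\kappa v,\qquad\kappa:=\Cov\Big[u_0,\sqrt{1+u_0^2}\Big]\Big/\mathrm{Var}[u_0].
\]
All difference quotients of $\sqrt{1+v^2}$ lie in $(-1,1)$, so $|\kappa|<1$. Consequently $H(v)\geq(1-|\kappa|)|v|$, $|\partial H|\leq2$ and $0<\partial^2H\leq1$. In particular $a_*:=\Cov[u_0,\partial H(u_0)]>0$. By construction $\Cov[u_0,H(u_0)]=0$, so the solution of \eqref{MF} is $\bar u^i_t=u^i_0$.

\underline{Step 1:} \textit{A linear equation for the gain.} Write $K=K^N$ and $\tilde u^i=u^i-\E^N[\fu]$. Then $K=\frac1N\sum_i\tilde u^iH(u^i)$ and $\dd\tilde u^i=-\frac12K(H(u^i)-\E^N_H[\fu])\dd t$. It\^o's formula gives $\dd K=K(a\,\dd Y+\rho\,\dd t)$, where $a:=\CN_{\partial H}[\fu]$ and
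\[
\rho:=\frac1{2N}\sum_{i=1}^N\Big(K\tilde u^i\partial^2H(u^i)-\big(H(u^i)-\E^N_H[\fu]\big)^2-\tilde u^i\partial H(u^i)\big(H(u^i)+\E^N_H[\fu]\big)\Big).
\]
Therefore
\begin{align}\label{Kexp}
K_t=K_0\exp\Big(\int_0^t\big(aH(u_0)+\rho-\tfrac12a^2\big)\dd\tau+\int_0^ta\,\dd V\Big).
\end{align}

\underline{Step 2:} \textit{The initial gain is not too small.} Let $\varphi(v):=(v-\E u_0)(H(v)-\E H(u_0))$, and let $\check K$ be the initial gain computed from $u^2_0,\dots,u^N_0$. The update formula for empirical covariances and the law of large numbers give
\[
NK_0=(N-1)\check K+\varphi(u^1_0)+o(1)\qquad\text{almost surely.}
\]
The variable $\varphi(u^1_0)$ is unbounded, and hence not constant. So there is $c_0>0$ with $\PP(|\varphi(u^1_0)+y|>2c_0)\geq2c_0$ for every $y\in\R$. Since $\check K$ is independent of $u^1_0$, the event
\[
E_N:=\Big\{|K_0|\geq\frac{c_0}N,\quad a_0\geq\frac34a_*,\quad\avg|u^i_0|^2\leq\E u_0^2+1\Big\}
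\]
has probability at least $c_0$ for large $N$. It is independent of the signal $u_0$.

\underline{Step 3:} \textit{Growth.} For $\eta\in(0,1]$ let $\vartheta:=\inf\{t:X_t\geq\eta\}$. On $E_N$ and for $t\leq\vartheta$, the second empirical moment of $\fu_t$ is at most $2\E u_0^2+4$. Hence $|K|$, $|a|$ and $|\rho-\frac12a^2|$ are bounded by a constant $C_1$ that does not depend on $\eta$, $N$ or $T$. Since $\bar\fu_t=\fu_0$, inequality \eqref{covlip} gives $|a_t-a_0|\leq C\sqrt\eta$. We fix $\eta$ so small that $a_t\geq a_*/2$ on $E_N$ for $t\leq\vartheta$.

By Chebyshev's inequality, on $E_N$ the event $\{\int_0^{T\wedge\vartheta}a\,\dd V\geq-2C_1\sqrt T\}$ has probability at least $3/4$ given $\mathfrak F_0$. If this event and $E_N$ occur, and $\vartheta>T$, then \eqref{Kexp} implies
\[
\log C_1\geq\log\frac{c_0}N+\frac{a_*}2(1-|\kappa|)|u_0|T-C_1T-2C_1\sqrt T .
\]
Let $c:=\min\{\eta,\frac34c_0,\frac12a_*(1-|\kappa|)\}$. For a suitable $C_T$, the last inequality fails whenever $|u_0|\geq\frac{\log N}{cT}+C_T$. In that case the two events force $\vartheta\leq T$. This proves \eqref{lowerbound}.
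\end{proof}

\begin{Cor}
For a square integrable initial law on $\R^d$ the following are equivalent.
\begin{enumerate}
\item[(i)] Assumption \ref{ass:exp} holds.
\item[(ii)] The estimate \eqref{rate} holds for all $p$ and $T$ and all models satisfying Assumptions \ref{ass:signal} and \ref{ass:obs}.
\item[(iii)] For each such model and each $T$, $\sup_{t\leq T}X_t$ has expectation at most $C/N$.
\end{enumerate}
More precisely, if (i) fails, there is a model such that for every $p,\gamma>0$ and all sufficiently large $T$,
\[
\limsup_{N\to\infty}N^\gamma\,\E\Big[\sup_{t\leq T}X_t^p\Big]=\infty .
\]
\end{Cor}
\begin{proof}
Theorem \ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. If (i) fails, then $\E e^{a|\langle u_0,w\rangle|}=\infty$ for some $a>0$ and some coordinate vector $w$. Take the model of Theorem \ref{lower}, and suppose that $\E\sup_{t\leq T}X_t^p\leq CN^{-\gamma}$. Then \eqref{lowerbound}, with $N=\lfloor e^{cT(y-C_T)}\rfloor$, gives $\PP(|\langle u_0,w\rangle|\geq y)\leq Ce^{-\gamma cTy}$ for large $y$. This is impossible once $\gamma cT>a$.
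\end{proof}

\begin{Rmk}
The corollary is the precise form of the last claim of the abstract: each algebraic rate $N^{-\gamma}$ fails on some horizon, and in general that horizon depends on $\gamma$. If $\PP(|\langle u_0,w\rangle|\geq y)\geq y^{-k}$ for large $y$, then all algebraic rates fail on every horizon. Indeed, \eqref{lowerbound} then bounds every moment of the error from below by a multiple of $(\log N)^{-k}$.
\end{Rmk}

\begin{Rmk}
The exponent in \eqref{rate} is attained. Take $d=1$, $\cA=\cB=0$, $H=\mathrm{id}$, $\Gamma=1$ and $u_0$ standard Gaussian. By time $t$, differences between particles are multiplied by $(1+t\sigma^N_0)^{-1/2}$ in \eqref{EnKBF} and by $(1+t)^{-1/2}$ in \eqref{MF}. Thus
\[
X_t\geq\sigma^N[\fu_t-\bar\fu_t]=\sigma^N_0\big((1+t\sigma^N_0)^{-1/2}-(1+t)^{-1/2}\big)^2 .
\]
The central limit theorem for $\sigma^N_0$ gives $\liminf_NN^p\,\E X_t^p>0$ for all $t,p>0$.
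\end{Rmk}

\end{document}
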